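\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=670pt,width=460pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hS}{\widehat{\mathbb{S}}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Id}{\operatorname{Id}}

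\begin{document}

\title{Cayley structures and cubic contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kry\'nski and Makhmali showed that half-flat Cayley structures correspond to pairs of second order ODEs whose torsion has rank one and satisfies two differential conditions. We give a short, self-contained proof. Both sides of the correspondence amount to a contact form that is a cubic polynomial along the solutions, and all three conditions are read off from one formula for a second Lie derivative. The proof also expresses the Cayley structure directly in terms of the ODEs.
\end{abstract}

\subjclass{53C10, (34A26, 53A20, 58A15)}
\keywords{Cayley's ruled cubic, half-flatness, path geometry, contact forms}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Our aim is a short proof of the twistor correspondence for Cayley structures, due to Kry\'nski and Makhmali \cite[Theorem 4.5]{KM}. A Cayley structure places a cone over Cayley's ruled cubic in each tangent space of a four-manifold. It is half-flat when the planes ruling these cones are tangent to a three-parameter family of surfaces. The correspondence identifies such structures with pairs of second order ODEs subject to three conditions on their Fels torsion $\bT$ \cite{Fels}.

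We use one elementary property of the cubic surface
\begin{equation}\label{eq:surface}
y^0(y^3)^2-y^1y^2y^3+\tfrac13(y^2)^3=0 .
\end{equation}
Regard $y\in\R^4$ as the polynomial $b(u)=y^0+uy^1+\frac12u^2y^2+\frac16u^3y^3$. For $y^3\neq0$, equation \eqref{eq:surface} says that $b$ vanishes at its inflection point. The cone is therefore ruled by the planes $b(u)=b''(u)=0$, and a Cayley structure can be encoded in a single 1-form that is cubic in $u$.

The prototype of the correspondence is the case $\bT=0$, which gives half-flat conformal structures \cite{Grossman,CDT}. Half-flatness for non-quadratic cones was introduced in \cite{Mak}. After the rank one case was settled in \cite{KM}, constant torsion of rank two was treated in \cite{Kry25}. For a generic ruled surface only flat structures occur \cite{FK}.

The proof in \cite{KM} normalizes twice. It first restricts to projective vector fields and normal frames, with a transformation rule taken from \cite{Kry07}, and shows that a partial connection and a Schwarzian-like operator are covariant. It then makes the torsion constant by a M\"obius change of parameter and integrates the equations of the frame. The coordinate form of the conditions comes from a further computation, which is not displayed. The shortest version of this argument known to us is \cite[Sections 2.2 and 3.1]{Kry25}, written for rank two. It keeps both normalizations, and quotes the transformation rules and a characterization of jet spaces.

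Here the first normalization, and the covariance statements that go with it, are dropped. The function $\phi$ in the condition $\nabla\bT=\phi\bT$ already prescribes a parameter along the solutions, so the projective parameters need not be known in advance. We work with contact forms and prove one identity, valid for every parameter and every frame. It gives the necessity, the sufficiency, the invariance and the coordinate form of the conditions at the same time. Projective vector fields appear only when we translate the result into the language of \cite{KM}.

The tools have precedents. The substitution in Lemma \ref{lem:identity} is the classical one of Liouville, applied to systems and ruled surfaces by Wilczynski \cite{Wil}. See \cite{AD} for a modern account, and \cite{Dou} for the use of Wilczynski's theory on linearizations of nonlinear ODEs. Polynomial 1-forms are standard in $\mathrm{GL}_2$-geometry \cite{Bryant,DG}, and Lie transport along the total derivative is used in \cite{Nur}. Our cubic form is a dual description of the constant torsion frame at which the proof in \cite{KM} arrives. What differs is the way it is reached.

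The article is arranged as follows. Section \ref{sec:cayley} describes Cayley structures by a cubic 1-form, and Section \ref{sec:odes} sets up the notation for pairs of ODEs. In Section \ref{sec:twistor} we prove the theorem, which reads as follows in abbreviated form.

\begin{thmintro}
Locally, half-flat Cayley structures correspond bijectively to point equivalence classes of pairs of second order ODEs with $\rank\bT=1$, $\nabla\bT\in[\bT]$ and $\hS(\bT)=0$.
\end{thmintro}

Section \ref{sec:example} contains an example. The other results of \cite{KM}, on structure equations, local generality and the Lax system, are neither used nor reproved. Apart from elementary algebra, we rely only on the Frobenius theorem and local solvability of ODEs.

\subsection*{Conventions}
Everything is real, smooth and local. Products of 1-forms without a wedge are symmetric, and curly brackets denote Pfaffian systems. When a vector field $X$ has been fixed, a prime denotes the Lie derivative $\Lie_X$, applied entrywise. Upper indices label the rows of a matrix. Numbering in \cite{KM} refers to the arXiv version.

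\section{Half-flat Cayley structures}\label{sec:cayley}

This section restates the definitions of \cite[Section 2]{KM} in terms of one 1-form.

\subsection{The ruling planes}

\begin{definition}
A \emph{Cayley structure} on a four-manifold $M$ is the conformal class $[\rho]$ of a cubic form that can be written, in some local coframe, as
\begin{equation}\label{eq:rho}
\rho=\omega^0(\omega^3)^2-\omega^1\omega^2\omega^3+\tfrac13(\omega^2)^3 .
\end{equation}
\end{definition}

On $J=M\times\R$, with fiber coordinate $u$, put
\begin{equation}\label{eq:beta}
\beta=\omega^0+u\,\omega^1+\tfrac12u^2\omega^2+\tfrac16u^3\omega^3,\qquad \beta_k=\Lie_{\partial_u}^k\beta .
\end{equation}
Then $\beta_4=0$, and $(\beta_0,\dots,\beta_3,\exd u)$ is a coframe on $J$. For every $u$ we have
\begin{equation}\label{eq:conserved}
\rho=\beta_0\beta_3^2-\beta_1\beta_2\beta_3+\tfrac13\beta_2^3 ,
\end{equation}
because this holds at $u=0$ and the $u$-derivative of the right side is $\beta_1\beta_3^2-(\beta_2^2\beta_3+\beta_1\beta_3^2)+\beta_2^2\beta_3=0$. Hence the \emph{ruling planes} $\Pi_u=\ker\{\beta_0,\beta_2\}\subset T_xM$ lie in the cone $\rho=0$.

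\begin{lemma}\label{lem:planes}
The $\Pi_u$ are all the 2-planes in the cone other than its singular locus $\ker\{\omega^2,\omega^3\}$. The planes $\Pi_u$ with $u$ in any open interval determine $[\rho]$.
\end{lemma}

\begin{proof}
A null vector with $\omega^3=0$ has $\omega^2=0$. So on any other null 2-plane, $\omega^3$ is nonzero and $\omega^2$ is a multiple of it. Thus $\beta_2=\omega^2+u\omega^3$ vanishes on the plane for some $u$, and \eqref{eq:conserved} gives $\beta_0=0$.

Likewise, a null vector with $\omega^3\ne0$ lies in $\Pi_u$ for $u=-\omega^2/\omega^3$. An interval of planes therefore covers an open piece of the smooth part of the cone. As $\rho$ is irreducible, a cubic form vanishing there is a multiple of $\rho$.
\end{proof}

Consequently $J$ is the bundle of ruling planes and does not depend on the coframe. Let $\X=\spn\{\partial_u\}$ be the line field tangent to its fibers.

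\subsection{Half-flatness}
Half-flatness asks for a three-parameter family of surfaces in $M$, one tangent to each ruling plane, whose lifts foliate $J$ \cite[Section 2.3]{KM}. In our notation this is the following.

\begin{definition}
A Cayley structure is \emph{half-flat} if $J$ carries an integrable distribution $\D$ of rank 2 with $\X\oplus\D=\ker\{\beta_0,\beta_2\}$.
\end{definition}

The next lemma is a version, for forms, of an observation in the proof of \cite[Theorem 7.3]{KM}.

\begin{lemma}\label{lem:unique}
On any open subset of $J$ there is at most one such $\D$. If it exists on $M\times I$ for an open interval $I$, then it exists on all of $J$.
\end{lemma}

\begin{proof}
Modulo $\{\beta_0,\beta_2\}$ we have $\exd\beta_0\equiv\exd u\wedge\beta_1+m\,\beta_1\wedge\beta_3$ and $\exd\beta_2\equiv\exd u\wedge\beta_3+n\,\beta_1\wedge\beta_3$, where $m,n$ are polynomial in $u$. With $\tau=\exd u+n\beta_1-m\beta_3$, this reads
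\[
\exd\beta_0\equiv\tau\wedge\beta_1,\qquad \exd\beta_2\equiv\tau\wedge\beta_3 .
\]
On a leaf of $\D$ both 2-forms vanish and $\beta_1,\beta_3$ are independent, so $\tau=0$. Thus $\D=\ker\{\beta_0,\beta_2,\tau\}$. This distribution is integrable exactly when $\exd\tau\wedge\tau\wedge\beta_0\wedge\beta_2=0$, which is a polynomial equation in $u$.
\end{proof}

\section{A review of pairs of ODEs}\label{sec:odes}

Here we recall the torsion and the conditions imposed on it in \cite{KM}.

\subsection{Definitions}
A pair of ODEs $\ddot z=F(t,z,\dot z)$, $z\in\R^2$, defines on $J^1(\R,\R^2)$, with coordinates $(t,z,p)$, the distributions
\[
\X=\spn\{X_F\},\quad X_F=\partial_t+p^i\partial_{z^i}+F^i\partial_{p^i},\qquad \D=\spn\{\partial_{p^1},\partial_{p^2}\}.
\]
A local diffeomorphism that respects $\D$ descends to the $(t,z)$-space. If it also respects $\X$, it is the prolongation of that map, since $p$ is the slope of the projection of $\X$. So point equivalences are exactly the isomorphisms of pairs $(\X,\D)$, that is, of three-dimensional path geometries.

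A \emph{contact form} is a 1-form annihilating $\X\oplus\D$. A \emph{gauge} $(X,\theta)$ consists of a nonvanishing section $X$ of $\X$ and a column $\theta$ of two independent contact forms. In the \emph{standard gauge} $X=X_F$ we have
\[
\theta=\exd z-p\,\exd t,\qquad \theta'=\exd p-F\exd t,\qquad \theta''=(\partial_zF)\theta+(\partial_pF)\theta' .
\]
Since $\theta(X)=0$, for any function $f$ and matrix function $G$,
\begin{equation}\label{eq:span}
\Lie_{fX}(G\theta)=f(G\theta'+G'\theta).
\end{equation}
Hence in every gauge the components of $\theta,\theta'$ are a basis of the annihilator of $\X$, and
\[
\theta''=A\theta+B\theta'
\]
for unique $2\times2$ matrices $A,B$. In each gauge we set
\[
\bF=-A+\tfrac12B'-\tfrac14B^2,\qquad \bT=\bF-\tfrac12(\tr\bF)\Id,\qquad \nabla\bT=\bT'-\tfrac12[B,\bT].
\]
In the standard gauge $\bT$ is the Fels torsion, and $\bF$ and $\bH=-B=(-\partial_{p^j}F^i)$ are the matrices so denoted in \cite{KM}. No transformation rule for them is assumed.

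\subsection{The invariant conditions}\label{sec:invariant}
In \cite[Section 4.2]{KM}, a section $X$ of $\X$ is called \emph{projective}, with \emph{normal frame} $V=(V_1,V_2)^{\top}$ of $\D$, if $V''\equiv-\bT^XV$ modulo $\X$ for a trace-free matrix $\bT^X$. The conditions on the torsion are
\begin{equation}\label{eq:inv}
\rank\bT=1,\qquad \nabla\bT\in[\bT],\qquad \hS(\bT)=0 .
\end{equation}
They mean that $T=\bT^X$ has rank one, that $T'=\phi T$ for some function $\phi$, and that
\[
\tfrac12(T''\otimes T+T\otimes T'')-\tfrac54\,T'\otimes T'=0 .
\]
If $T'=\phi T$, the left side equals $(\phi'-\frac14\phi^2)\,T\otimes T$. So \eqref{eq:inv} says
\begin{equation}\label{eq:inv2}
\rank T=1,\qquad T'=\phi T,\qquad \phi'-\tfrac14\phi^2=0 .
\end{equation}

To express this with forms, let $(V,W)$ be a frame modulo $\X$, and let $(\xi,\theta)$ be the dual frame of the annihilator of $\X$. Then $V$ spans $\D$ modulo $\X$ exactly when $\theta$ consists of contact forms. The matrices of $\Lie_X$ in dual frames are negative transposes of each other, so
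\[
V'\equiv W,\quad W'\equiv-TV\qquad\Longleftrightarrow\qquad \theta'=-\xi,\quad \xi'=T^{\top}\theta .
\]
Thus projective vector fields with normal frames are the same as gauges with $B=0$ and $\tr\bF=0$, and then $\bT=T^{\top}$. We call these gauges \emph{projective}.

\section{The twistor correspondence}\label{sec:twistor}

We first decide when a pair of ODEs has a contact form like \eqref{eq:beta}, and then deduce the theorem.

\subsection{Cubic contact forms}
Fix a gauge $(X,\theta)$. Every other gauge can be written as
\[
Y=\pm h^2X,\qquad \eta=h^{-1}G\theta ,
\]
with $h>0$ and $G$ invertible. The sign does not affect $\Lie_Y^2$, and we take it to be $+$.

\begin{lemma}\label{lem:identity}
The components of $\Lie_Y^2\eta$ are contact forms if and only if $2G'+GB=0$. In that case, with $\phi=-4h'/h$, we have $\Lie_Y\eta=hG(\theta'-\frac12B\theta+\frac14\phi\theta)$ and $\Lie_Y^2\eta=N\eta$, where
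\begin{equation}\label{eq:N}
N=h^4\,G\Bigl(\tfrac14\bigl(\phi'-\tfrac14\phi^2-2\tr\bF\bigr)\Id-\bT\Bigr)G^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
On forms annihilating $X$ we have $\Lie_Y=h^2\Lie_X$. Hence $\Lie_Y\eta=h(G\theta)'-h'G\theta$ and
\[
\Lie_Y^2\eta=h^3(G\theta)''-h^2h''G\theta=h^3(2G'+GB)\theta'+h^3\Bigl(G''+GA-\frac{h''}{h}G\Bigr)\theta .
\]
This gives the first claim. If $G'=-\frac12GB$, then $G''+GA=G(\frac14B^2-\frac12B'+A)=-G\bF$. It remains to substitute $\theta=hG^{-1}\eta$ and $h''/h=\frac1{16}\phi^2-\frac14\phi'$.
\end{proof}

\begin{definition}
A contact form $\beta$ is \emph{cubic} if, for some nonvanishing section $Y$ of $\X$, the pair $(\beta,\Lie_Y^2\beta)$ is a basis of the contact forms and $\Lie_Y^4\beta=0$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $(X,\theta)$ be any gauge. A cubic contact form exists if and only if there is a function $\phi$ such that
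\begin{equation}\label{eq:cond}
\rank\bT=1,\qquad \nabla\bT=\phi\bT,\qquad \phi'-\tfrac14\phi^2-2\tr\bF=0 .
\end{equation}
\end{proposition}

\begin{proof}
A cubic contact form exists if and only if some gauge $(Y,\eta)$ satisfies
\begin{equation}\label{eq:nil}
\Lie_Y^2\eta=N\eta,\qquad \tr N=0,\qquad \rank N=1,\qquad N'=0 .
\end{equation}
Indeed, given $\beta$, take $\eta=(\beta,\Lie_Y^2\beta)^{\top}$. Conversely, given \eqref{eq:nil}, take $\beta=\eta^i$, where the $i$-th row of $N$ is nonzero. Since $N^2=0$, the form $\Lie_Y^2\beta=(N\eta)^i$ is independent of $\beta$, and $\Lie_Y^4\beta=(N^2\eta)^i=0$.

By Lemma \ref{lem:identity}, the gauges with $\Lie_Y^2\eta=N\eta$ come from the solutions of
\begin{equation}\label{eq:hG}
4h'=-\phi h,\qquad 2G'=-GB,
\end{equation}
for some function $\phi$. Every $\phi$ occurs, since these linear equations can be solved with $h=1$ and $G=\Id$ on a hypersurface transverse to $X$. By \eqref{eq:N}, $\tr N=0$ is the third condition in \eqref{eq:cond}. When it holds,
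\[
N=-h^4G\bT G^{-1},\qquad N'=-h^4G(\nabla\bT-\phi\bT)G^{-1},
\]
so $\rank N=1$ and $N'=0$ are the first two conditions.
\end{proof}

\subsection{Invariant characterization}
We can now prove \cite[Theorem 4.5]{KM}, supplemented by a formula for the Cayley structure. Germs of Cayley structures are taken at a point of $J$, that is, at a ruling plane.

\begin{theorem}\label{thm:main}
For a half-flat Cayley structure, $(J,\X,\D)$ is the path geometry of a pair of second order ODEs. This defines a bijection from equivalence classes of germs of half-flat Cayley structures to point equivalence classes of germs of pairs of ODEs satisfying \eqref{eq:inv}. In jet coordinates, \eqref{eq:inv} holds if and only if there is a function $\phi$ with
\begin{equation}\label{eq:coord}
\rank\bT=1,\qquad X_F(\bT)+\tfrac12[\bH,\bT]=\phi\bT,\qquad X_F(\phi)-\tfrac14\phi^2-2\tr\bF=0 .
\end{equation}
If the $i$-th row of $\bT$ is nonzero, the Cayley structure on the solution space $M=\{t=t_0\}$ is given by \eqref{eq:rho} with
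\begin{equation}\label{eq:coframe}
(\omega^0,\omega^1,\omega^2,\omega^3)=\bigl(\exd z^i,\ \kappa^i,\ -(\bT\,\exd z)^i,\ -(\bT\kappa)^i\bigr),\qquad \kappa=\exd p+\tfrac12\bH\,\exd z+\tfrac14\phi\,\exd z .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The conditions.} In the standard gauge \eqref{eq:cond} is \eqref{eq:coord}, and in any projective gauge it is \eqref{eq:inv2}. Projective gauges exist by Lemma \ref{lem:identity}: solve $2G'=-GB$ and $2h''+(\tr\bF)h=0$. So by Proposition \ref{prop:key}, each of \eqref{eq:inv} and \eqref{eq:coord} is equivalent to the existence of a cubic contact form. In particular, they do not depend on any choices.

\emph{From Cayley structures to ODEs.} Take independent first integrals $t,z^1,z^2$ of $\D$, ordered so that $\partial_ut\neq0$. Put
\[
X=(\partial_ut)^{-1}\partial_u,\qquad p=X(z),\qquad F=X(p),\qquad \theta=\exd z-p\,\exd t .
\]
The forms $\theta^1,\theta^2$ are independent and annihilate $\X\oplus\D$, so they are a basis of $\{\beta_0,\beta_2\}$. By \eqref{eq:span}, $\theta$ and $\theta'=\exd p-F\exd t$ then span $\{\beta_0,\dots,\beta_3\}$. Together with $\exd t$ they form a coframe, so $(t,z,p)$ are coordinates on $J$. In these coordinates $X=X_F$ and $\D=\spn\{\partial_{p^1},\partial_{p^2}\}$. The form \eqref{eq:beta} is a cubic contact form, with $Y=\partial_u$.

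\emph{From ODEs to Cayley structures.} Let $\beta$ be a cubic contact form. Use the flow of $Y$ to identify a neighborhood of the base point with $M\times I$, where $M=\{t=t_0\}=\{u=0\}$ and $Y=\partial_u$. Since $\beta(Y)=0$ and $\Lie_Y^4\beta=0$, the form $\beta$ has the shape \eqref{eq:beta} with $\omega^k=(\Lie_Y^k\beta)|_M$. These four forms are independent because $(Y,(\beta_0,\beta_2)^{\top})$ is a gauge, so they define a Cayley structure. As $\D$ is integrable and $\X\oplus\D=\ker\{\beta_0,\beta_2\}$, this structure is half-flat by Lemma \ref{lem:unique}, and its path geometry is the given one.

To obtain \eqref{eq:coframe}, start from the standard gauge and solve \eqref{eq:hG} with $h=1$, $G=\Id$ on $M$. By Lemma \ref{lem:identity}, the columns $\eta,\Lie_Y\eta,\Lie_Y^2\eta,\Lie_Y^3\eta$ restrict on $M$ to $\exd z,\ \kappa,\ -\bT\,\exd z,\ -\bT\kappa$. Now take $\beta=\eta^i$.

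\emph{Bijectivity.} An equivalence of Cayley structures maps ruling planes to ruling planes, by Lemma \ref{lem:planes}. Its lift to $J$ respects $\X$, and respects $\D$ by Lemma \ref{lem:unique}, so it is a point equivalence. Conversely, a point equivalence respects $\X$ and so descends to the four-manifolds. As it respects $\D$, it takes the marked plane to the marked plane, and an interval of ruling planes at each point to ruling planes. By Lemma \ref{lem:planes} it is an equivalence of Cayley structures. The correspondence is therefore well defined and injective, and it is surjective by the previous step.
\end{proof}

\begin{remark}
The gauge $(\partial_u,(\beta_0,\beta_2)^{\top})$ is projective and has constant torsion. By Lemma \ref{lem:identity}, the other projective vector fields are $\pm h^2\partial_u$ with $h$ affine in $u$, and their parameters are M\"obius transforms of $u$. This recovers the description, in the introduction of \cite{KM}, of a torsion that is constant up to M\"obius transformations.
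\end{remark}

\section{An example}\label{sec:example}

Formula \eqref{eq:coframe} gives the Cayley structure without solving the ODEs. (The normal form in \cite[Theorem 7.1]{KM} is also read off on a slice $t=\mathrm{const}$.) We illustrate this with the family
\[
\ddot z^1=(z^2)^k(\dot z^2)^\ell,\qquad \ddot z^2=0,\qquad k\neq0,\quad \ell\neq2,
\]
from \cite[Section 6.4]{KM}. Write $x=z^2$ and $q=p^2$, and assume $x,q>0$. The only nonzero entry of $\bF=\bT$ is $T^1_2=-c$, where $c=k(1-\frac\ell2)x^{k-1}q^\ell$. Also $[\bH,\bT]=0$. Hence $\phi=(k-1)q/x$, and the last condition in \eqref{eq:coord} becomes $(k-1)(k+3)=0$. For these two values of $k$, formula \eqref{eq:coframe} gives
\[
\omega^0=\exd z^1,\quad \omega^1=\exd p^1-\tfrac\ell2x^kq^{\ell-1}\exd x+\tfrac14\phi\,\exd z^1,\quad \omega^2=c\,\exd x,\quad \omega^3=c\,(\exd q+\tfrac14\phi\,\exd x).
\]
For $k=1$ we obtain
\[
c^{-2}\rho=\exd z^1(\exd q)^2-\exd p^1\,\exd x\,\exd q+\tfrac\ell2xq^{\ell-1}(\exd x)^2\exd q+\tfrac16(2-\ell)q^\ell(\exd x)^3 ,
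\]
which is the cubic found in \cite{KM} from the general solution.

\end{document}
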